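# The nodal surplus of a random signing: a sharp binomial approximation and the failure of Gaussian universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon and Goresky proved that the nodal surplus of a randomly signed matrix is binomial, under a hypothesis on all critical points of its eigenvalues on the magnetic torus. We remove this hypothesis at the cost of an explicit error that depends only on the graph. The error vanishes exactly for cactus graphs, and no other graph has a binomial law for all generic matrices. The error has the optimal order on all graphs of minimum degree at least three. On these graphs every standardized law occurs as a limit, which disproves a conjecture of Alon, Berkolaiko and Goresky. We also disprove the nodal universality conjecture of Alon, Band and Berkolaiko for metric graphs.

## 1. Introduction

Let $G=(V,E)$ be a connected simple graph with $n$ vertices, degrees $d_v$ and first Betti number $\beta=|E|-n+1$. Let $h$ be a real symmetric matrix whose off-diagonal entries are nonzero exactly on $E$. For $\varepsilon\in\{\pm1\}^E$, the *signing* $h^\varepsilon$ has off-diagonal entries $\varepsilon_{uv}h_{uv}$ and the same diagonal as $h$.

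Call $h$ *generic* if every eigenvalue of every signing is simple and has a nowhere-vanishing eigenvector. Generic matrices form an open dense set [AG2]. If $\psi$ is the $k$-th eigenvector of $h^\varepsilon$, the *nodal surplus* is
$$\sigma_k=\#\{uv\in E: h^\varepsilon_{uv}\psi_u\psi_v>0\}-(k-1)\in\{0,\dots,\beta\}.$$
We take $\varepsilon$ uniformly at random. The *averaged law* is the law of $\sigma_k$ when $k$ is also uniform. These laws are locally constant in generic $h$, so each example below gives an open set of examples.

### Previous results

* Alon and Goresky [AG1, Theorem 3.2(7)] proved that the averaged law is $\mathrm{Bin}(\beta,\frac12)$ if, at every critical point of every eigenvalue on the torus of magnetic perturbations, that eigenvalue is simple with nowhere-vanishing eigenvector. They verified this for complete graphs with a large diagonal.
* In [AG2] they proved that each $\sigma_k$ is binomial for all generic $h$ if the cycles of $G$ are vertex-disjoint.
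* Alon, Mikulincer and Urschel [AMU] showed that for GOE matrices the averaged law is asymptotically semicircular, on the scale $n^{3/2}$. This refuted the Gaussian conjecture of [AG1].
* For an individual label $k$, Alon, Berkolaiko and Goresky [ABG] conjecture that the standardized $\sigma_k$ tends to $N(0,1)$ as $\beta\to\infty$, uniformly in $G$, $h$ and $k$.
* For metric graphs, the Gaussian conjecture was suggested in [GSW] and formulated in [ABB2, Conjecture 3.1]. It is proved for graphs with disjoint cycles, stowers and mandarins [ABB1, ABB2]. It is still stated as a conjecture in the 2026 survey [BG].

### New results

A *block* is a bridge or a maximal 2-connected subgraph. The graph is a *cactus* if each block is a bridge or a cycle, so its cycles may share vertices. Write $d_B(v)$ for the degree of $v$ in a block $B$, and put
$$\Delta_B=\sum_{v:\,d_B(v)\ge3}\sqrt{d_B(v)},\qquad \Delta(G)=\sum_B\Delta_B,\qquad S(G)=\sum_v\sqrt{d_v}.$$
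Thus $\Delta(G)=0$ exactly for cacti. Let $W_2$ denote the quadratic Wasserstein distance between laws.

**Theorem 1 (the exact law).**

(a) If $G$ is a cactus, then $\sigma_k\sim\mathrm{Bin}(\beta,\frac12)$ for every generic $h$ and every $k$.

(b) If $G$ is not a cactus, then for every $k$ there is a generic $h$ such that $|\mathbb E\sigma_k-\beta/2|=\frac14$ and $\sigma_j\sim\mathrm{Bin}(\beta,\frac12)$ for all $j\ne k$. Its averaged law is therefore not symmetric about $\beta/2$.

(c) Every $G$ carries a generic $h$ for which all the $\sigma_k$ are $\mathrm{Bin}(\beta,\frac12)$.

**Theorem 2 (all graphs and all matrices).** For every $G$, every generic $h$ and every $k$,
$$W_2\big(\sigma_k,\mathrm{Bin}(\beta,\tfrac12)\big)\le3\Delta(G)\le6S(G).$$
The same bound holds for the averaged law.

Hence, if $\Delta(G)=o(\sqrt\beta)$, the central limit theorem holds uniformly in $h$ and $k$, with variance $(1+o(1))\beta/4$. Also, since $S(G)\le\sqrt{2n|E|}$, we have $\sigma_k/\beta\to\frac12$ in $L^2$, uniformly, whenever the average degree tends to infinity.

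**Theorem 3 (sharpness and arbitrary limits).** Let $G$ have minimum degree at least $3$, and let $k$ be any label.

(a) There are absolute constants $c>0$ and $n_0$ such that, if $n\ge n_0$, some generic $h$ has $|\mathbb E\sigma_k-\beta/2|\ge cS(G)$, and some generic $h$ has $\operatorname{Var}\sigma_k\ge cS(G)^2$. In particular,
$$cS(G)\le\sup_hW_2\big(\sigma_k,\mathrm{Bin}(\beta,\tfrac12)\big)\le 6S(G).$$

(b) Let $\mu$ be any law with mean $0$ and variance $1$, and let $\delta>0$. If $n\ge n_0(\mu,\delta)$, then for some generic $h$ the law of $(\sigma_k-\mathbb E\sigma_k)/\sqrt{\operatorname{Var}\sigma_k}$ is within $\delta$ of $\mu$ in $W_2$.

So the conjecture of [ABG] fails along *every* growing sequence of graphs of minimum degree at least $3$, for *every* choice of labels.

For a metric graph with Neumann–Kirchhoff conditions, the surplus of the $j$-th eigenfunction is its number of zeros minus $j-1$. Its law is defined by limiting frequencies in $j$.

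**Theorem 4 (metric graphs).** Give $K_{3,m}$ arbitrary rationally independent edge lengths, and let $\sigma^{(m)}$ be its nodal surplus. Here $\beta=2m-2$. As $m\to\infty$,
$$\frac{\sigma^{(m)}-\beta/2}{\sqrt m}\Longrightarrow\sqrt\Upsilon\,\mathcal N,$$
where $\mathcal N$ is standard normal and $\Upsilon\in[\frac14,\frac12]$ is an independent, nonconstant random variable. Consequently, the Gaussian limit asserted in [ABB2, Conjecture 3.1] is false.

The counterexamples share one mechanism. The sign of an eigenvector at a vertex is decided by a weighted vote of its neighbours. The statistics of this vote change when no weight exceeds the sum of the others. This is the closing condition for the planar linkages of [AG1, ABG].

We do not claim that $\Delta(G)$ has the optimal order when vertices of degree at most $2$ are allowed. Nor do we address the fixed-$k$ GOE conjecture of [AMU] or the variance part of the conjecture in [ABB2].

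## 2. Cycle blocks

Fix a generic $h$, a label $k$ and a signing $\varepsilon$, with eigenpair $(\lambda,\psi)$. Put $w_{uv}=-h^\varepsilon_{uv}\psi_u\psi_v$. For $\eta\in\{\pm1\}^E$ and $x_v=\psi_vy_v$, the eigenvalue equation gives
$$x^{T}(h^{\varepsilon\eta}-\lambda)x=Q_\eta(y):=\sum_{uv\in E}w_{uv}(y_u-\eta_{uv}y_v)^2. \tag{1}$$
We write $Q$ for $Q_\eta$ when $\eta\equiv1$. The index of a form is its number of negative squares.

We use the following result of [BBG, Theorem 1.1], which extends [BDF]:

> The form $\sum_e j_e^2/w_e$ on the cycle space of $G$ is nondegenerate, and its index is $\sigma_k$.

The cycle space is the orthogonal sum of the cycle spaces of the blocks. Hence $\sigma_k=\sum_B\sigma_B$, where $\sigma_B$ is the index on $B$. These are discrete versions of the local surpluses of [ABB1].

For a path or cycle $P$, put $R_P=\sum_{e\in P}1/w_e$. A bridge has $\sigma_B=0$. A cycle block has $R_B\neq0$ and $\sigma_B=\mathbf 1[R_B<0]$.

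Consider a path $P$ with vertices $0,\dots,l$ and the form $\sum w_i(y_i-y_{i-1})^2$. Let $D_P$ be its restriction to $y_0=y_l=0$. In terms of the increments, this restricts a diagonal form to the hyperplane of zero sum. The orthogonal complement of that hyperplane is spanned by $(1/w_i)$, whose square is $R_P$. Thus $D_P$ is nondegenerate exactly when $R_P\ne0$, and then
$$\sum_i w_i(y_i-y_{i-1})^2=D_P(z)+\frac{(y_l-y_0)^2}{R_P},\qquad \operatorname{ind}D_P=\#\{i:w_i<0\}-\mathbf 1[R_P<0]. \tag{2}$$
Here each $z_i-y_i$ is a linear function of $(y_0,y_l)$.

Choose one edge $e_B$ in each cycle block.

**Lemma 5.** Let $\mathcal D$ be a nonempty set of cycle blocks, and flip the signs of the edges $e_B$, $B\in\mathcal D$. If $R_B>0$ for all $B\in\mathcal D$, then $\lambda_k$ strictly increases. If $R_B<0$ for all $B\in\mathcal D$, it strictly decreases.

*Proof.* Let $o$ be a vertex of some block in $\mathcal D$, and let $r(B)$ be the vertex of $B$ nearest to $o$. Let $Q^0_B$ be the part of $Q$ coming from $B$, restricted to $y_{r(B)}=0$. Then
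$$Q(y)=\sum_BQ_B^0\big(y|_B-y_{r(B)}\big).$$
Since $\lambda$ is simple, $\bigoplus_BQ^0_B$ is a nondegenerate form in $n-1$ variables with index $k-1$.

Let $\eta$ describe the flip. Cut each $B\in\mathcal D$ open at $r(B)$. After changing the signs of some variables, its part of $Q_\eta$ is a path form with end values $y_{r(B)}$ and $-y_{r(B)}$. By (2),
$$Q_\eta(y)=\sum_BQ_B^0(z_B)+\sum_{B\in\mathcal D}\frac{4y_{r(B)}^2}{R_B},$$
where the substitution $y\mapsto(y_o,(z_B)_B)$ is triangular and invertible.

If all these $R_B$ are positive, then $Q_\eta\ge\sum_BQ_B^0(z_B)+ay_o^2$ for some $a>0$. So $Q_\eta$ has at least $n-k+1$ positive squares, and (1) gives $\lambda_k(h^{\varepsilon\eta})>\lambda$. If all are negative, the same argument gives at least $k$ negative squares. ∎

**Proposition 6.** In any graph, the variables $\sigma_B$ of the cycle blocks are independent fair bits.

*Proof.* Fix a nonempty $\mathcal D$ and all signs except those of the $e_B$, $B\in\mathcal D$. Among the remaining $2^{|\mathcal D|}$ signings, a minimizer of $\lambda_k$ has $R_B>0$ for all $B\in\mathcal D$, by Lemma 5 applied to single blocks. Conversely, by Lemma 5, any signing with this property is the strict minimizer. Hence
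$$\mathbb P(\sigma_B=0\text{ for all }B\in\mathcal D)=2^{-|\mathcal D|}.$$
These probabilities determine the joint law. ∎

This proves Theorem 1(a). The idea of ordering signings by $\lambda_k$ comes from [AG2]. Counting faces by their unique sinks is an idea of Kalai [K].

## 3. Proof of Theorem 2

Let $B$ be a block with Betti number $\beta_B\ge2$. We will show that
$$\|\sigma_B-\beta_B/2\|_2\le\tfrac52\Delta_B. \tag{3}$$

Put $U=\{v:d_B(v)\ge3\}$ and $b=|U|$. The block splits into *threads*: paths joining two distinct vertices of $U$, with no interior vertex in $U$. Their number is
$$p=\beta_B+b-1=\tfrac12\sum_{v\in U}d_B(v)\le\tfrac12\Delta_B^2.$$
Choose one edge in each thread $P$ and call its sign $\varepsilon_P$. Condition on all the other signs of $G$.

Each component of $G-V(B)$ is adjacent to exactly one vertex of $B$. Let $Z_P$ be the union of the components adjacent to interior vertices of $P$. Let $C_P$ be $Z_P$ together with those interior vertices. Each nonempty $C_P$ is a component of $G-U$.

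For $X\subset V$, let $N_X(t)$ count the eigenvalues less than $t$ of the principal submatrix $h^\varepsilon|_X$. Every cycle through an edge of $P$ contains all of $P$. Changing the sign of a bridge does not change a spectrum. Therefore the spectra on $V\setminus U$, on $C_P$ and on $Z_P$ do not depend on the $p$ remaining signs.

The eigenvalue $\lambda_k$ does depend on these signs. The next lemma handles that dependence.

**Lemma 7.** The variables $\xi_P=\varepsilon_P(-1)^{N_{Z_P}(\lambda_k(h^\varepsilon))}$ are independent fair signs.

*Proof.* Let $t$ be an eigenvalue on $Z_P$. Choose an eigenvector $f$ supported on one component of $Z_P$, adjacent to $v\in P$ say, and extend it by zero. Then $(h^\varepsilon-t)f=a\mathbf 1_v$, and $a\neq0$ by genericity. Any $t$-eigenvector of $h^\varepsilon$ would therefore vanish at $v$. So $t$ is not an eigenvalue of $h^\varepsilon$.

For the nondegenerate form $h^\varepsilon-t$, the vector $f$ is isotropic and its orthogonal complement is $\{x:x_v=0\}$. Hence
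$$N_V(t)=1+N_{V\setminus\{v\}}(t).$$
In particular, $N_V(t)$ does not depend on $\varepsilon_P$.

Now fix any $\xi\in\{\pm1\}^p$. For real $t$, define $\varepsilon_P(t)=\xi_P(-1)^{N_{Z_P}(t)}$, and let $N(t)$ count the eigenvalues of $h^{\varepsilon(t)}$ less than $t$. By the preceding paragraphs, $N$ is constant near every eigenvalue on any $Z_P$. Elsewhere $\varepsilon(t)$ is locally constant, so $N$ jumps by $+1$ exactly when $t$ is an eigenvalue of $h^{\varepsilon(t)}$.

Since $N$ runs from $0$ to $n$, some $t$ satisfies $t=\lambda_k(h^{\varepsilon(t)})$. The signing $\varepsilon(t)$ is then mapped to $\xi$. Thus $\varepsilon\mapsto\xi$ maps $\{\pm1\}^p$ onto itself, and so is a bijection. ∎

Let $I$ be the smallest closed interval containing the $2^p$ possible values of $\lambda_k$. By interlacing, the submatrix on $V\setminus U$ has at most $k$ eigenvalues $\le\max I$, and at least $k-1-b$ eigenvalues $<\min I$. Hence, for all but at most $b+1$ threads, the spectrum on $C_P$ misses $I$.

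Let $P$ be such a thread, with ends $u(P)$ and $v(P)$. Restrict $Q$ to vectors supported on $C_P$. On each component of $Z_P$, subtract from $y$ its value at the adjacent vertex of $P$. This splits the form as $D_P\oplus Q|_{Z_P}$. So $R_P\ne0$ and
$$\operatorname{ind}D_P=N_{C_P}(\lambda)-N_{Z_P}(\lambda).$$
Since $N_{C_P}$ is constant on $I$, (2) gives
$$\operatorname{sgn}R_P=(-1)^{\operatorname{ind}D_P}\prod_{e\in P}\operatorname{sgn}w_e=\alpha_P\,\xi_P\operatorname{sgn}(\psi_{u(P)}\psi_{v(P)}),$$
where the sign $\alpha_P$ is fixed by the conditioning. Put $\alpha_P=1$ for the exceptional threads.

A cycle flow is constant along each thread. Thus $\sigma_B$ is the index of $\sum_PR_Pj_P^2$ on a subspace of $\mathbb R^p$ of codimension $b-1$, and
$$0\le\#\{P:R_P<0\}-\sigma_B\le b-1.$$
Combining the last two displays with $p=\beta_B+b-1$, we obtain
$$|\sigma_B-\beta_B/2|\le\tfrac12Y+2b,\qquad Y=\max_{s\in\{\pm1\}^U}|Y_s|,\qquad Y_s=\sum_P\alpha_P\xi_Ps_{u(P)}s_{v(P)}.$$

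Let $g_P$ and $g_v$ be independent standard Gaussians. The increments in $s$ of $\sum_Pg_Ps_{u(P)}s_{v(P)}$ have variances at most those of $\sum_{v\in U}g_v\sqrt{d_B(v)}\,s_v$. The Jensen and Sudakov–Fernique inequalities give
$$\sqrt{2/\pi}\;\mathbb E\max_sY_s\le\mathbb E\max_s\sum_Pg_Ps_{u(P)}s_{v(P)}\le\sqrt{2/\pi}\,\Delta_B.$$
Since $Y_s$ has average zero over $s$, both $\max_sY_s$ and $\max_s(-Y_s)$ are nonnegative. Hence $\mathbb EY\le2\Delta_B$.

The Efron–Stein inequality gives $\operatorname{Var}Y\le p$, so $\|Y\|_2\le\sqrt{9/2}\,\Delta_B$. As $b\le\Delta_B/\sqrt3$, this proves (3).

Now replace each $\sigma_B$ with $\beta_B\ge2$ by an independent $\mathrm{Bin}(\beta_B,\frac12)$ variable, whose standard deviation is at most $\Delta_B/2$. By Proposition 6, the new sum is $\mathrm{Bin}(\beta,\frac12)$. By (3), its $L^2$ distance from $\sigma_k$ is at most $3\Delta(G)$. Mixing these couplings over $k$ handles the averaged law.

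Finally, root the blocks as in Lemma 5. Each vertex is a non-root vertex of at most one block, so non-root vertices contribute at most $S(G)$ to $\Delta(G)$. The roots contribute at most $\sum_B(|V(B)|-1)=n-1\le S(G)$. Hence $\Delta(G)\le2S(G)$. ∎

## 4. Matrices that implement votes

Choose the following data:

* a nonempty set $K\subset V$, and a function $L:V\to[0,\infty)$ vanishing exactly on $K$;
* real numbers $a_v$ for $v\in V$, and $c_e\neq0$ for $e\in E$;
* edge exponents $\ell_{uv}\ge|L(u)-L(v)|$, which may vanish only when $u,v\in K$.

Let $h_t$ have diagonal entries $a_v$ and edge entries $c_et^{\ell_e}$. Let $h_K$ be the limit of $h_t|_K$ as $t\downarrow0$. Call a neighbour $u$ a *parent* of $v\notin K$ if $\ell_{uv}=L(v)-L(u)$.

**Lemma 8.** Let $\lambda$ be a simple eigenvalue of $h_K^\varepsilon$, different from every $a_v$ with $v\notin K$. Extend its eigenvector $y$ by
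$$y_v=\frac1{\lambda-a_v}\sum_{u\text{ parent of }v}\varepsilon_{uv}c_{uv}y_u\qquad(v\notin K),$$
and suppose that $y$ vanishes nowhere. Then, for small $t>0$, $h_t^\varepsilon$ has a simple eigenvalue near $\lambda$ whose eigenvector has the same signs as $y$. Its label $k$ satisfies
$$k-1=\operatorname{ind}(h_K^\varepsilon-\lambda)+\#\{v\notin K:a_v<\lambda\}.$$

*Proof.* Conjugation by $\operatorname{diag}(t^{L(v)})$ turns the $(v,u)$ entry into $\varepsilon_{uv}c_{uv}t^{\ell_{uv}+L(u)-L(v)}$. As $t\downarrow0$, this matrix tends to a block triangular matrix with diagonal blocks $h_K^\varepsilon$ and $(a_v)_{v\notin K}$. The limit has $\lambda$ as an algebraically simple eigenvalue, with eigenvector $y$. The claim follows by continuity. ∎

Order $V$ by increasing $L$. For $v\notin K$, let $d_v^-$ be its number of earlier neighbours and put $\tau_v=\operatorname{sgn}(\lambda-a_v)$. Give each earlier neighbour $u$ the *vote* $x_u=\operatorname{sgn}(\varepsilon_{uv}c_{uv}y_u)$. Its *weight* is $m_u=|c_{uv}y_u|$ if $u$ is a parent, and $m_u=0$ otherwise.

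Then $\operatorname{sgn}y_v=\tau_v\operatorname{sgn}(m\cdot x)$. Count the nodal edges from $v$ to earlier vertices and subtract $\mathbf 1[a_v<\lambda]=(1+\tau_v)/2$. This gives
$$\sigma_k=\sigma^K+\sum_{v\notin K}\frac{d_v^--1+\tau_vF_v}{2},\qquad F_v=\operatorname{sgn}(m\cdot x)\sum_ux_u-1. \tag{4}$$
Here $\sigma^K$ is the number of nodal edges inside $K$, minus $\operatorname{ind}(h_K^\varepsilon-\lambda)$.

Condition on the signs of all edges between vertices earlier than $v$. The weights at $v$ are then fixed, and the votes are independent fair signs. In particular, the conditional variance of $F_v$ is at most $d_v^-$. We use two kinds of weights. In both, $m\cdot x$ never vanishes.

**(D)** One weight exceeds the sum of the others. Then the summand in (4) is conditionally $\mathrm{Bin}(d_v^--1,\frac12)$, and $F_v$ has conditional mean $0$.

**(M)** The nonzero weights are proportional to $(W,W,1,\dots,1)$, with an odd number $j$ of ones and $W>j$. Splitting according to whether the two heavy votes agree, we find that $F_v$ has conditional mean
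$$\gamma(j)=\tfrac12\mathbb E|x_1+\dots+x_j|.$$
We have $\gamma(1)=\frac12$, and Khintchine's inequality gives $\sqrt j/4\le\gamma(j)\le\sqrt j/2$.

### Proof of Theorem 1(b) and (c)

Take the $a_v$ distinct and all $\ell_e>0$. For each vertex $r$, Lemma 8 applies to the *same* family $h_t$, with $K=\{r\}$, $\lambda=a_r$ and $L=\operatorname{dist}_\ell(r,\cdot)$.

If the $\ell_e$ are rationally independent, geodesics are unique. Every vertex other than $r$ then has one parent and is of type (D). Since $\sum_{v\ne r}(d_v^--1)=\beta$, this proves (c).

If $G$ is not a cactus, it contains three internally disjoint paths $P_1,P_2,P_3$ between two vertices $o$ and $o'$. Choose $\ell$ so that these paths have equal length, every other edge is longer than that, and $\ell$ satisfies no further rational relations.

The edge indicators of two distinct geodesics with the same ends then differ by some $\mathbf 1_{P_i}-\mathbf 1_{P_j}$. So two vertices are joined either by one geodesic, or by exactly three that differ in which $P_i$ they traverse. Consequently, only $o$ or $o'$ can have more than one parent. When that happens, $r$ is not interior to any $P_i$, and there are three parents, with weights proportional to $A_i(a_r)$, where
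$$A_i(a)=\prod_{e\in P_i}|c_e|\prod_{u\text{ interior to }P_i}|a-a_u|^{-1}.$$

Since $G$ is simple, $P_1$ or $P_2$ has an interior vertex. Thus $(A_1/A_2)^2$ is a nonconstant rational function. Choose the $a_v$ so that $a_o$ is the $k$-th smallest, and so that $(A_1/A_2)(a_r)\ne(A_1/A_2)(a_o)$ for every non-interior $r\neq o$. Then choose the $c_e$ so that $A_1(a_o)=A_2(a_o)$ and $A_3$ is sufficiently small at all non-interior $a_r$.

For $r=o$, the vertex $o'$ is of type (M) with $j=1$. In every other case, every non-root vertex is of type (D). So $h_t$ is generic for small $t$, and (4) proves (b). ∎

## 5. Proof of Theorem 3

In this section $G$ has minimum degree at least $3$, and $S=S(G)$. Then $n\le2\beta$ and $|E|\le3\beta$. Moreover $S\ge n$ and $S\ge2|E|/\sqrt n$, so
$$S\ge\beta^{2/3}. \tag{5}$$

### 5.1 Finding many voters

A *scheme* consists of an ordering of $V$, a set $M\subset V$, and a partition of $V\setminus M$ into *cells*, such that:

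1. every vertex except the first has an earlier neighbour;
2. every vertex of a cell, except the first one of that cell, has an earlier neighbour in the cell;
3. every $v\in M$ has $b_v\ge3$ earlier neighbours lying in a single cell.

Its *value* is $\sum_{v\in M}\sqrt{b_v}$.

**Lemma 9.** There is a scheme of value at least $S/1040$.

*Proof.* It suffices to construct one scheme of value at least $n/32$ and another of value at least $S/16-2n$.

*First scheme.* A connected simple graph of minimum degree at least $3$ has a spanning tree with at least $n/4$ leaves [KW]. Mark each leaf independently with probability $\frac12$. The tree neighbour of a leaf is never marked. So, with probability at least $\frac18$, a given leaf is marked and has at least three unmarked neighbours.

For some outcome, the set $M$ of such leaves has size at least $n/32$. The connected set $V\setminus M$ serves as a single cell, ordered before $M$.

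*Second scheme.* Insert the vertices one at a time in any order. Let $\Phi$ be the sum of the square roots of the sizes of the current components.

Suppose that $v$ has $d_v^->0$ earlier neighbours, of which $n_i\ge1$ lie in a component of size $x_i$. Put $n_v^*=\max_in_i$. The expression $\sum\sqrt{x_i}-\sqrt{1+\sum x_i}$ increases in each $x_i$. So inserting $v$ decreases $\Phi$ by at least
$$\sum_i\sqrt{n_i}-\sqrt{1+d_v^-}\ \ge\ \frac{d_v^-}{\sqrt{n_v^*}}-\sqrt{d_v^-}-1\ \ge\ \sqrt{d_v^-}-\sqrt{n^*_v}-1.$$
The final bound also holds when $d_v^-=0$, with $n_v^*=0$. The total decrease is $-\sqrt n<0$. Hence
$$\sum_v\sqrt{n^*_v}\ge\sum_v\sqrt{d_v^-}-n.$$

Now order the vertices by independent uniform times in $[0,1]$. Since $\sqrt{d_v^-}\ge d_v^-/\sqrt{d_v}$, the right side has mean at least $S/2-n$.

Let $A$ contain each vertex independently with probability $t$. Let $b_v(A)$ be the largest number of neighbours of $v$ in one component of $G[A\setminus\{v\}]$, and put $f(t)=\sum_v\mathbb E\sqrt{b_v(A)}$. We have shown that $\int_0^1f\ge S/2-n$. Since $0\le f\le S$, some $t\le\frac34$ has $f(t)\ge S/4-n$. For this $t$, some outcome $A$ satisfies
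$$\sum_{v\notin A}\sqrt{b_v(A)}\ge(1-t)f(t)\ge S/16-n/4.$$

Take the components of $G[A]$ as cells. Put each $v\notin A$ with $b_v(A)\ge3$ into $M$, and assign it to a cell attaining $b_v(A)$. Make each remaining vertex a singleton cell.

Each cell, with its assigned vertices, forms a connected group. Order the groups so that each one after the first has an entry vertex adjacent to an earlier group. If an entry vertex lies in $M$, move it into its cell. List each cell in a connected order, starting from its entry vertex if it has one, and follow it by its assigned vertices.

Each singleton loses at most $\sqrt2$ from the sum above. Each moved entry vertex loses at most the size of its component of $G[A]$. So the total loss is at most $\sqrt2\,n$, and the value is at least $S/16-2n$. ∎

### 5.2 Controlling the votes with a few signs

**Proposition 10.** There is an absolute constant $c_0>0$ with the following property. Given $G$, $k$ and $q\ge1$, there is a sign $\tau$ such that, for every $g:\{\pm1\}^q\to[0,1]$, some generic $h$ satisfies
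$$\big\|\sigma_k-\beta/2-\tau c_02^{-q}S\,g(s)\big\|_2\le C_q\sqrt\beta.$$
Here $s=s(\varepsilon)$ is uniform on $\{\pm1\}^q$, and $C_q$ depends only on $q$.

*Proof.* By enlarging $C_q$, we may assume that $n$ is large in terms of $q$. Take the scheme of Lemma 9. It has $|M|\ge\sqrt n/1040$.

Let $K$ be the shortest initial segment of odd size that contains at least $q$ vertices of $M$. It contains at most $q+1$ of them. The graph $G[K]$ contains a spanning tree $T$ and $q$ further edges $e_i=u_iv_i$.

Choose signs for weights $w_e$, $e\in T$, and choose signs $\tau_v$, $v\notin K$, so that
$$\#\{e\in T:w_e<0\}+\#\{v\notin K:\tau_v=1\}=k-1. \tag{6}$$
This is possible because there are $n-1$ signs to choose.

**Step 1: the matrix on $K$.** Let $\mathcal L$ be the Laplacian of $T$ with weights $w_e$. Its kernel consists of the constants, and its index is $\#\{e:w_e<0\}$. Let $h_K$ be $\mathcal L$ with the entries $\delta\theta_i$ added on the edges $e_i$, where $\delta$ is small.

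After conjugating by a diagonal sign matrix, we may assume that $\varepsilon=1$ on $T$. The signs $s=(s_i)$ then left on the $e_i$ are uniform. Call $s$ the *state*. The eigenpair near $(0,\mathbf 1)$ is
$$\lambda_s=\frac{2\delta}{|K|}\sum_i\theta_is_i+O(\delta^2),\qquad y^s=\mathbf 1-\delta\sum_i\theta_is_i\chi_i+O(\delta^2),$$
where $\mathcal L\chi_i=\mathbf 1_{u_i}+\mathbf 1_{v_i}-\frac2{|K|}\mathbf 1$.

Let $e\in T$, and let $K'$ be one component of $T-e$. Summing the last equation over $K'$ shows that the increment of $\chi_i$ across $e$ is
$$\pm\frac1{w_e}\Big(|K'\cap\{u_i,v_i\}|-\frac{2|K'|}{|K|}\Big).$$
This is nonzero because $|K|$ is odd. So, for generic $|w_e|$, every $\chi_i$ is injective on $K$.

Now choose $\theta$ generic and $\delta$ small. Then $y^s>0$, and the numbers $\lambda_s$ are distinct and lie in $(-\frac12,\frac12)$. Moreover, for all $u\ne u'$ in $K$, the map $s\mapsto y^s_u/y^s_{u'}$ is injective.

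**Step 2: the cells.** Outside $K$, let $L(v)$ be the position of $v$ in the ordering, and take $a_v$ close to $-\tau_v$. We can prescribe any earlier neighbours of $v$ as its parents, by taking $\ell_{uv}=L(v)-L(u)$ for them. On every edge that is neither a parent edge nor used in $h_K$, take $\ell_{uv}>|L(u)-L(v)|$.

Give each cell vertex $u\notin K$ a single parent $p(u)$, with coefficient $1$. Choose this parent in the cell of $u$, unless $u$ is first in its cell. Following parents shows that, for $u,u'$ in the same cell, the ratio $|y_u/y_{u'}|$ depends on $\varepsilon$ only through $s$. Call it $\rho_{uu'}(s)$. It does not depend on the coefficients to be chosen in Step 3.

We can make every $\rho_{uu'}$ with $u\ne u'$ injective. Step 1 does this when both vertices lie in $K$. Otherwise let $u\notin K$ be the later vertex. Then
$$\rho_{uu'}(s)=\frac{\rho_{p(u)u'}(s)}{|\lambda_s-a_u|},$$
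and the numerator is positive and independent of $a_u$. Since the $\lambda_s$ are distinct, injectivity fails for only finitely many $a_u$. Choose the $a_u$ in order, avoiding these values.

**Step 3: the votes.** For $v\in M\setminus K$, let $j_v$ be the largest odd integer at most $b_v-2$, and put $\gamma_v=\gamma(j_v)$. Since $j_v\ge b_v/4$, we have $\sqrt{b_v}/8\le\gamma_v\le\sqrt n$.

We can *assign* $v$ to any state $s_0$, as follows. Give it $j_v+2$ parents in one cell. Choose their coefficients so that, in state $s_0$, their weights are proportional to $(W,W,1,\dots,1)$. By Step 2, the first two weights are unequal in every other state. So for large $W$, the vertex $v$ is of type (M) in state $s_0$ and of type (D) in all other states. Each unassigned vertex of $M\setminus K$ receives a single parent.

For some sign $\tau$,
$$\sum_{v\in M\setminus K,\ \tau_v=\tau}\frac{\gamma_v}2\ge\frac1{32}\Big(\frac S{1040}-(q+1)\sqrt n\Big)\ge c_0S,\qquad c_0=\frac1{40000}.$$
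Assign these vertices greedily to states, leaving some unassigned, so that the sum of $\gamma_v/2$ over those assigned to $s$ lies between $c_02^{-q}Sg(s)-\sqrt n$ and $c_02^{-q}Sg(s)$.

**Step 4: the surplus.** By Lemma 8 and (6), for small $t$ the eigenvalue we have constructed is the $k$-th one, for every signing.

In $\sigma^K$, the nodal edges of $T$ cancel the index. The edges $e_i$ contribute between $0$ and $q$. The other edges inside $K$ contribute independent fair bits. Thus (4) gives
$$\sigma_k-\beta/2=\tau c_02^{-q}Sg(s)+O(q+\sqrt n)+\Xi,$$
where $\Xi$ is a sum of martingale differences with total variance at most $|E|/4$. This is the required estimate.

Finally, perturb $h_t$ slightly to make it generic. This does not change $\sigma_k$ for any signing. ∎

By (5), $\sqrt\beta=o(S)$, uniformly in $G$. Theorem 3(a) follows by taking $q=1$, first with $g\equiv1$ and then with $g(s)=(1+s)/2$.

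For (b), choose $q$ and a nonconstant $g$ such that the standardized law of $g(s)$ is within $\delta/2$ of $\mu$. This is possible because uniform laws on $2^q$ points, with $q$ arbitrary, are dense in $W_2$. Replace $g$ by $1-g$ if $\tau=-1$, and apply Proposition 10 with $n$ large. ∎

## 6. Proof of Theorem 4

We use two known facts about metric graphs without loops and with rationally independent lengths.

* Eigenfunctions that have a simple eigenvalue and do not vanish at any vertex have density one [ABB1].
* The surplus law exists and equals $\sum_e\ell_eW_e/\sum_e\ell_e$. The laws $W_e$ do not depend on the lengths, and they agree for edges related by an automorphism [ABB2, §3.3].

Since $K_{3,m}$ is edge-transitive, its surplus law does not depend on the lengths. We may therefore make one edge as long as we wish. Call the three vertices on one side *hubs* and the other $m$ vertices *satellites*.

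### Step 1: reduction to a matrix

Let $\kappa>0$, put $\theta_e=\kappa\ell_e$, and assume that every $\sin\theta_e\ne0$. Define
$$H_{uv}=-\csc\theta_{uv}\quad(uv\in E),\qquad H_{vv}=\sum_{e\ni v}\cot\theta_e,$$
with all other entries zero.

The form $\int(f'^2-\kappa^2f^2)$ splits orthogonally into its restriction to functions vanishing at the vertices and its restriction to edgewise solutions of $-f''=\kappa^2f$. On the latter it is $\kappa H$, acting on the vertex values. So $\kappa^2$ is an eigenvalue exactly when $\det H=0$, and the number of smaller eigenvalues is $\sum_e\lfloor\theta_e/\pi\rfloor+\operatorname{ind}H$.

A solution with nonzero end values has $\lfloor\theta_{uv}/\pi\rfloor+\mathbf 1[H_{uv}f(u)f(v)>0]$ zeros on the edge $uv$. Hence the surplus is
$$\sigma=\#\{uv\in E:H_{uv}f(u)f(v)>0\}-\operatorname{ind}H.$$

Let $\psi\in\mathbb R^3$ be the vector of hub values. For a satellite whose edges have phases $\theta=(\theta_1,\theta_2,\theta_3)$, put
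$$c_i=\cot\theta_i,\qquad z_i=\csc\theta_i,\qquad D=c_1+c_2+c_3.$$
Its value is $z\cdot\psi/D$. Its number of nodal edges, minus $\mathbf 1[D<0]$, equals $1+X(\theta,\psi)$, where
$$X(\theta,\psi)=-\frac{\operatorname{sgn}D}{2}\Big(\operatorname{sgn}(z\cdot\psi)\sum_{i=1}^3\operatorname{sgn}(z_i\psi_i)-1\Big).$$
By interlacing, $\operatorname{ind}H$ differs by at most $3$ from the number of satellites with $D<0$. Writing $\theta^r$ for the phases at satellite $r$, we get
$$\sigma-\beta/2=\sum_{r=2}^mX(\theta^r,\psi)+O(1). \tag{7}$$
Eliminating a satellite from $H$ contributes the matrix $\Lambda(\theta)=\operatorname{diag}(c)-zz^T/D$ to the hub block.

### Step 2: a stable limit

In Steps 2 and 3 the phases are independent and uniform modulo $2\pi$. Write $\langle x\rangle=\sqrt{1+x^2}$. The $c_i$ are standard Cauchy variables, and $z_i=\pm\langle c_i\rangle$ with independent fair signs.

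Put $b=c_2+c_3$ and $\zeta=(\pm\langle b\rangle,z_2,z_3)$, with a further independent fair sign. For a symmetric $3\times3$ matrix $Y$, define
$$\|Y\|_*=\mathbb E\,\frac{|\zeta^TY\zeta|}{1+b^2}.$$
We claim that this is finite and that
$$t\,\mathbb P(|\operatorname{tr}\Lambda Y|>t)\longrightarrow\tfrac2\pi\|Y\|_*\qquad(t\to\infty). \tag{8}$$

Condition on $\theta_2,\theta_3$. Then $D\sin\theta_1=\cos\theta_1+b\sin\theta_1$ is a sinusoid of amplitude $\langle b\rangle$. So $\operatorname{tr}\Lambda Y$ has at most simple poles in $\theta_1$, located at the two zeros of this sinusoid. At those zeros $z$ takes the two values of $\zeta$, and the residues have absolute value $|\zeta^TY\zeta|/(1+b^2)$. This gives the conditional form of (8).

Every entry of $\Lambda$ has absolute value at most $3|z_1z_2z_3/D|$. Hence
$$t\,\mathbb P\big(\max_{i,j}|\Lambda_{ij}|>t\ \big|\ \theta_2,\theta_3\big)\le3|z_2z_3|/\langle b\rangle.$$
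The mean of the right side is a constant times
$$\iint\frac{dx\,dy}{\langle x\rangle\langle y\rangle\langle x+y\rangle},$$
which is finite by Young's inequality, since $\langle x\rangle^{-1}\in L^{3/2}$. Dominated convergence proves the claim.

Moreover, $\|\cdot\|_*$ is a norm. Indeed, suppose that $\zeta^TY\zeta=0$ almost surely. The independent signs force $Y$ to be diagonal. The functions $1+(c_2+c_3)^2$, $1+c_2^2$ and $1+c_3^2$ are linearly independent, so $Y=0$.

The map $\theta\mapsto-\theta$ shows that $\Lambda$ and $-\Lambda$ have the same law. By the standard criterion for attraction to the Cauchy law, (8) gives
$$\mathbb E\,e^{i\operatorname{tr}\Lambda Y/m}=1-\|Y\|_*/m+o(1/m).$$
Put $\Sigma_m=\sum_{r=2}^m\Lambda(\theta^r)$. Then $\Sigma_m/m\Rightarrow Z$, where $\mathbb Ee^{i\operatorname{tr}ZY}=e^{-\|Y\|_*}$. This characteristic function is positive and integrable. So $Z$ has a continuous density that is positive near $0$.

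### Step 3: an independent Gaussian field

For $\psi\in(\mathbb R\setminus\{0\})^3$, the map $\theta\mapsto-\theta$ gives $\mathbb EX(\theta,\psi)=0$. Put
$$\mathcal G_m(\psi)=m^{-1/2}\sum_{r=2}^mX(\theta^r,\psi).$$

On each open orthant of $\psi$, we have $X=f_0(\theta)+f_1(\theta)\operatorname{sgn}(z\cdot\psi)$ with fixed bounded $f_0$ and $f_1$. Half-spaces form a VC class. So Donsker's theorem for VC classes [VW, §§2.5–2.6] gives $\mathcal G_m\Rightarrow\mathcal G$ in the supremum norm, where $\mathcal G$ is a centred Gaussian field. Its paths are continuous, because $\psi\mapsto X(\cdot,\psi)$ is continuous in $L^2$.

In fact,
$$(\Sigma_m/m,\mathcal G_m)\Longrightarrow(Z,\mathcal G),\qquad\text{with }Z\text{ and }\mathcal G\text{ independent}. \tag{9}$$
Both components are tight, so it suffices to check finite-dimensional characteristic functions. Let $F$ be a finite linear combination of the functions $X(\cdot,\psi)$. Since $F$ is bounded, (8) gives
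$$\mathbb E\big|(e^{i\operatorname{tr}\Lambda Y/m}-1)(e^{iF/\sqrt m}-1)\big|=O(m^{-3/2}\log m)=o(1/m).$$
So the joint characteristic function factors in the limit, which proves (9).

### Step 4: sampling the eigenfunctions

This step is a form of the Barra–Gaspard equidistribution method used in [ABB1, ABB2]. Let $e_0$ join hub $1$ to satellite $1$. Write $\vartheta$ for its phase and $\theta'$ for all the other phases. In this step $c,z,D,b,\zeta$ refer to satellite $1$.

Eliminating the other satellites reduces $H$ to
$$\widetilde H=\begin{pmatrix}A&-z\\-z^T&D\end{pmatrix},\qquad A=\Sigma_m+\operatorname{diag}(c).$$
Because $\cot^2\vartheta-\csc^2\vartheta=-1$, the function $g(\vartheta)=\sin\vartheta\det\widetilde H$ is a trigonometric polynomial of degree at most one.

Let $\theta'$ be uniform. By Step 2, $\Sigma_m^{-1}\to0$ in probability. Therefore
$$\frac{g(\vartheta)}{\det\Sigma_m}=\sin\vartheta\,\det\big(I+\Sigma_m^{-1}\operatorname{diag}(c)\big)\,(D-z^TA^{-1}z)\longrightarrow\cos\vartheta+b\sin\vartheta$$
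in probability for each $\vartheta\notin\pi\mathbb Z$, and hence coefficientwise.

Let $\Omega$ be the open set of $\theta'$ on which the elimination is defined, $g$ has two simple zeros, and at both zeros $\sin\vartheta\ne0$ and $A$ is invertible. The convergence above gives $\mathbb P(\Omega)\to1$.

On $\Omega$, choose one of the two zeros by a fair coin. The kernel of $H$ is then one-dimensional, with hub part $\psi_m=mA^{-1}z$. Jointly with (9),
$$\psi_m\Longrightarrow\Psi=Z^{-1}\zeta, \tag{10}$$
where $\zeta$, $Z$ and $\mathcal G$ are independent.

We now compare this model with the actual spectrum. Fix $m$ and the lengths $\ell'$ of the edges other than $e_0$. Let $e_0$ have a large length $L$, rationally independent of them. In the window $2\pi j/L\le\kappa<2\pi(j+1)/L$, the phase $\vartheta$ makes one turn, while $\theta'$ stays within $O(1/L)$ of $2\pi j\ell'/L$. These points equidistribute modulo $2\pi$ as $j$ varies.

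Fix a compact subset of $\Omega$. For large $L$, every window whose point lies in this subset contains an eigenvalue near each of the two simple zeros of $g$, by the intermediate value theorem. By Weyl's law, the average number of eigenvalues per window is $2+O(1/L)$.

It follows from the density-one fact that no vertex value of the kernel vector vanishes on an open subset of $\Omega$. These values are locally analytic in $\theta'$. So after removing a relatively closed null set from $\Omega$, they are nonzero, and the surplus at each zero is locally constant.

Exhausting $\Omega$ by compact sets and letting $L\to\infty$ now gives, for every integer $a$,
$$\mathbb P(\sigma^{(m)}=a)\ \ge\ \mathbb P\big(\theta'\in\Omega,\ \sigma(\theta',\vartheta)=a\big).$$
So the true law and the model law differ in total variation by at most $\mathbb P(\Omega^c)=o(1)$.

Since $Z$ has a density, $\Psi$ almost surely has no zero coordinate. By (7), (9), (10) and the continuous mapping theorem,
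$$\frac{\sigma^{(m)}-\beta/2}{\sqrt m}\Longrightarrow\mathcal G(\Psi)\overset{d}{=}\sqrt{v(\Psi)}\,\mathcal N,\qquad v(\psi)=\mathbb EX(\theta,\psi)^2.$$

### Step 5: the variance is not constant

We have $X^2=1$ when the three votes $\operatorname{sgn}(z_i\psi_i)$ agree, or when one vote outweighs two opposing votes. Otherwise $X=0$. Hence
$$v(\psi)=\frac14+\frac14\,\mathbb P\Big(2\max_i|z_i\psi_i|>\sum_i|z_i\psi_i|\Big).$$
This function is continuous and invariant under scaling. It tends to $\frac12$ as $\psi\to(1,0,0)$, whereas $v(1,1,1)<\frac12$.

Any nonzero $\psi$ is mapped to a multiple of $\zeta$ by an arbitrarily small invertible symmetric matrix, namely a scaled reflection. The density of $Z$ is positive near $0$, so the direction of $\Psi$ has full support. Thus $\Upsilon=v(\Psi)$ is not constant.

The limit has kurtosis $3\,\mathbb E\Upsilon^2/(\mathbb E\Upsilon)^2>3$, so it is not Gaussian. By the convergence of types theorem, no affine normalization of $\sigma^{(m)}$ tends to $N(0,1)$. ∎
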